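# Counting perfect graphs of fixed density: a short entropy proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böttcher, Taraz and Würfl determined the exponential growth rate of the number of perfect graphs, and of graphs with no induced $C_5$, at every fixed edge density. We give a self-contained proof. The upper bound takes about a page and uses only the basic rules of entropy and convexity. The proof gives a polynomial error term, uniform in the density. It also shows that in almost all of these graphs the largest clique or independent set has $(\frac12+o(1))n$ vertices.

## 1. Introduction

Throughout, $N=\binom n2$, logarithms are to base 2, and $H(p)=-p\log p-(1-p)\log(1-p)$.

A graph is a *generalised split graph* if it or its complement has a vertex partition into cliques $V_1,\dots,V_k$ with no edges between $V_i$ and $V_j$ for $1<i<j$. Among the graphs on $[n]$ with $m$ edges, let $\mathcal S(n,m)$ be the set of generalised split graphs, $\mathcal P(n,m)$ the set of perfect graphs, and $\mathcal C(n,m)$ the set of graphs with no induced $C_5$. It is well known that
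$$\mathcal S(n,m)\subseteq\mathcal P(n,m)\subseteq\mathcal C(n,m); \tag{1}$$
we recall the proof in Section 4. Put
$$h(c)=\tfrac12 H\big(\min\{2c,\ 2-2c,\ \tfrac12\}\big).$$
Thus $h(c)=\frac12$ for $\frac14\le c\le\frac34$, and $h(c)=\frac12H(|2c-1|)$ otherwise.

**Theorem 1.** *Uniformly for $0<m<N$, each of $\log|\mathcal S(n,m)|$, $\log|\mathcal P(n,m)|$ and $\log|\mathcal C(n,m)|$ equals*
$$h(m/N)\,N+O\big(n^{2-1/13}\log n\big).$$

A vertex set is *homogeneous* if it is a clique or an independent set. Let $\hom(G)$ be the largest size of a homogeneous set in $G$.

**Theorem 2.** *Let $\eta>0$, and let $m=m(n)$ be such that $m/N$ tends to a limit in $(0,1)$. There is $\delta>0$ such that for large $n$, in each of the three classes, the proportion of graphs $G$ with $|\hom(G)-n/2|>\eta n$ is at most $2^{-\delta n^2}$.*

### Previous results

Prömel and Steger [16] proved that almost all graphs with no induced $C_5$ are generalised split graphs. The main theorem of Böttcher, Taraz and Würfl [3] is Theorem 1 for fixed $m/N$, with error $o(n^2)$. Their proof uses Szemerédi's regularity lemma, a second regularisation inside each cluster together with the theorems of Turán and Ramsey, and an induced embedding lemma for coloured reduced graphs. They also proved that almost all graphs of fixed density with no induced $C_5$ have a homogeneous set of linear size, with a small constant coming from the regularity lemma. Without the density constraint, the typical size of homogeneous sets is well understood; see [14].

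Three general theories reduce counting problems of this kind to extremal problems.

- The theory of hereditary properties in $G(n,p)$ [2, 13] rests on the regularity lemma.
- Graph limits [10] have recently been used at fixed density in [17, 18].
- Hypergraph containers [1, 19] avoid regularity; see [6, 20] for induced subgraphs and [15] for a short proof of a container theorem.

The last is the simplest earlier route that I know. It requires proving a container theorem and applying it to an auxiliary 10-uniform hypergraph. One must then still prove a supersaturation statement for the containers.

### What is new

The contribution is a direct proof of Theorem 1. It uses no regularity, embedding, removal or container lemma, no graph limits, and neither Ramsey's theorem nor the Erdős–Stone theorem. It has one auxiliary parameter. The uniform error term in Theorem 1 and the sharp constant $\frac12$ in Theorem 2 are by-products that strengthen the results of [3]. The exponent $1/13$ has not been optimised.

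The plan is to choose a graph in $\mathcal C(n,m)$ at random and reveal the neighbourhoods of $o(n)$ vertices. After this, the ten pairs inside any five vertices are nearly independent on average. Now, *whatever the states of two disjoint pairs among five vertices, the other eight pairs can be set so as to form a $C_5$.* So these eight pairs are rarely all undecided, and a Mantel-type count shows that at most about half of all pairs are undecided. The two disjoint pairs need no control at all. This is what removes the Ramsey step and the analysis inside clusters.

The following ideas are borrowed, and everything we use from them is proved below.

- The conditioning in Step 1 and inequality (4) come from Kozma, Meyerovitch, Peled and Samotij [11], who studied random metric spaces. Kozma and Samotij [12] applied the same conditioning to triangle counts.
- The observation about $C_5$ is a five-vertex counterpart of the grey triangle lemma of [3]. The pairs of triples in Section 5 are the "dangerous pairs" of [3].
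- Lemma 3 uses the classical cut given by a neighbourhood, as in [5]. Its form follows Füredi's stability inequality [7].

We write $\mathbb H$ for the Shannon entropy of a random variable or a distribution. We use three standard facts (see [4] or [8]): the chain rule; conditioning does not increase entropy; and a variable with $k$ possible values has entropy at most $\log k$, with equality if it is uniform.

Complementation preserves $\hom$, generalised split graphs, and the absence of an induced $C_5$. Also $h(c)=h(1-c)$. By (1), we may therefore **assume that $c:=m/N\le\frac12$**. We take $n$ large and put
$$q=\min\{2c,\tfrac12\},\qquad\text{so that}\qquad h(c)=\tfrac12H(q).$$

## 2. A Mantel-type inequality

Let $S$ be a graph on $[n]$, and write $|S|$ for its number of edges. A *wheel* in $S$ is a tuple $(v,x,x',y,y')$ of vertices, not necessarily distinct, for which the eight pairs
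$$vx,\ vx',\ vy,\ vy',\ xy,\ xy',\ x'y,\ x'y'$$
are edges. Let $w(S)$ be the number of wheels divided by $n^5$.

**Lemma 3.** *There is a partition $[n]=A\cup B$ such that*
$$|S|+|S[A]|+|S[B]|\le\big(\tfrac14+w(S)^{1/4}\big)n^2 .$$

Theorem 1 needs only the resulting bound on $|S|$. The partition is used for Theorem 2.

*Proof.* Let $t(v,x,y)$ be the indicator that $v,x,y$ form a triangle, and let $\tau$ be its average over $[n]^3$. Two applications of Cauchy–Schwarz give
$$w(S)=\mathbb E_{v,x,x'}\big(\mathbb E_y\,t(v,x,y)\,t(v,x',y)\big)^2\ \ge\ \Big(\mathbb E_{v,y}\big(\mathbb E_x\,t(v,x,y)\big)^2\Big)^2\ \ge\ \tau^4 .$$

Let $A$ be the neighbourhood of a uniformly random vertex, and let $B=[n]\setminus A$. The number of edges between $A$ and $B$ is $\sum_{u\in A}d(u)-2|S[A]|$. Its expectation is
$$\sum_u\frac{d(u)^2}{n}-\tau n^2\ \ge\ \sum_u\Big(d(u)-\frac n4\Big)-\tau n^2\ =\ 2|S|-\frac{n^2}4-\tau n^2 .$$
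The same number of edges also equals $|S|-|S[A]|-|S[B]|$. Choose a vertex for which it is at least its expectation, and rearrange. ∎

## 3. The upper bound

Let $\mathcal F\subseteq\mathcal C(n,m)$ be nonempty and closed under permutations of $[n]$. For Theorem 1, take $\mathcal F=\mathcal C(n,m)$. Let $G$ be uniform on $\mathcal F$, and let $X_e$ be the indicator that the pair $e$ is an edge of $G$. Put $\varepsilon=n^{-1/13}$.

### Step 1. Reveal a few neighbourhoods

For $W\subseteq[n]$ let $Y_W=(X_e: e\cap W\ne\emptyset)$. If $e$ is disjoint from $W$, then by symmetry $\mathbb H(X_e\mid Y_W)$ depends only on $|W|$. Call it $f(|W|)$. The function $f$ is non-increasing and takes values in $[0,1]$.

The differences $f(3i)-f(3i+3)$ for integers $0\le i<\varepsilon n=\varepsilon^{-12}$ sum to at most 1. Hence some $j\le3\varepsilon n$ satisfies $f(j)-f(j+3)\le\varepsilon^{12}$. Put $Y=Y_{[j]}$. It consists of at most $jn$ bits, so
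$$\mathbb H(Y)\le3\varepsilon n^2. \tag{2}$$

We claim that for every set $Q$ of five vertices,
$$\sum_{e\subset Q}\mathbb H(X_e\mid Y)-\mathbb H(G[Q]\mid Y)\le10\,\varepsilon^{12}. \tag{3}$$
Expand $\mathbb H(G[Q]\mid Y)$ by the chain rule, with one term for each of the ten pairs $e\subset Q$. If $e$ meets $[j]$, then its term and $\mathbb H(X_e\mid Y)$ are both zero. Otherwise let $W=[j]\cup(Q\setminus e)$. Every other pair in $Q$ meets $W$, so the term of $e$ is at least
$$\mathbb H(X_e\mid Y_W)\ge f(j+3)\ge\mathbb H(X_e\mid Y)-\varepsilon^{12}.$$
Summing proves (3).

### Step 2. At most about half of the pairs remain undecided

Let $p_e=\mathbb P(X_e=1\mid Y)$, and let
$$S=\{e:\ \varepsilon\le p_e\le1-\varepsilon\}$$
be the graph of *undecided* pairs. It is a function of $Y$.

Fix five distinct vertices $v,x,x',y,y'$, forming a set $Q$, and fix a value of $Y$. Let $\mu$ be the conditional law of $G[Q]$. Let $\nu$ be the law of the random graph on $Q$ in which each pair $e$ is an edge independently with probability $p_e$. Then
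$$D:=\sum_{e\subset Q}H(p_e)-\mathbb H(\mu)=\sum_{F\in\operatorname{supp}\mu}\mu(F)\log\frac{\mu(F)}{\nu(F)}\ \ge\ -\log\nu(\operatorname{supp}\mu)\ \ge\ 1-\nu(\operatorname{supp}\mu). \tag{4}$$
The equality holds because $\nu$ is the product of the marginals of $\mu$, and the first inequality is Jensen's. No 5-cycle lies in the support of $\mu$. So $D$ is at least the $\nu$-probability of obtaining a 5-cycle, and in particular $D\ge0$.

Each of the four possible states of the pairs $xx'$ and $yy'$ occurs in some 5-cycle on $Q$:

| edges among $xx',\,yy'$ | both | only $xx'$ | only $yy'$ | neither |
|---|---|---|---|---|
| cyclic order | $v\,x\,x'\,y\,y'$ | $v\,y\,x\,x'\,y'$ | $v\,x\,y\,y'\,x'$ | $v\,x\,y\,x'\,y'$ |

Suppose that $(v,x,x',y,y')$ is a wheel in $S$. Sample from $\nu$, starting with $xx'$ and $yy'$. The other eight pairs are undecided, so with probability at least $\varepsilon^8$ they all agree with the relevant cycle in the table. Hence $D\ge\varepsilon^8$ in this case.

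Now average over $Y$. By (3) we have $\mathbb ED\le10\varepsilon^{12}$, so our tuple is a wheel with probability at most $10\varepsilon^4$. The proportion of 5-tuples with a repeated vertex is at most $10/n$. Thus
$$\mathbb E\,w(S)\le10\varepsilon^4+10/n\le(2\varepsilon)^4 .$$
For each value of $Y$, fix a partition $A\cup B$ given by Lemma 3, and let $s=|S[A]|+|S[B]|\ge0$. By Lemma 3 and the concavity of the fourth root,
$$\mathbb E|S|+\mathbb Es\le\frac{n^2}4+2\varepsilon n^2 . \tag{5}$$

### Step 3. Add up the entropies

The concave function $H$ lies below its tangent at $q$. That is,
$$H(p)\le ap+b,\qquad\text{where}\quad a=\log\frac{1-q}q\ge0,\quad b=\log\frac1{1-q}\in(0,1].$$
Since $q=2c$ or $a=0$, we have
$$am+bN/2=(aq+b)N/2=h(c)N. \tag{6}$$

For $e\notin S$ we have $H(p_e)\le H(\varepsilon)$. So every pair satisfies
$$H(p_e)\le ap_e+b\,\mathbf 1_{e\in S}+H(\varepsilon).$$
Also $\sum_e p_e=m$. Using (2), and then (5) and (6), we obtain
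$$
\begin{aligned}
\log|\mathcal F|=\mathbb H(G)&\le\mathbb H(Y)+\sum_e\mathbb E\,H(p_e)\\
&\le3\varepsilon n^2+am+b\,\mathbb E|S|+H(\varepsilon)N\\
&\le h(c)N-b\,\mathbb Es+O(\varepsilon n^2\log n).
\end{aligned}\tag{7}
$$
The implied constant is absolute. Since $s\ge0$, this is the upper bound in Theorem 1. ∎

## 4. The lower bound

We use the construction of [3]. Split $[n]$ into sets $L$ and $R$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Put no edges inside $L$. For a set $I\subseteq R$, join all pairs in $R$ except those inside $I$. Any choice of edges between $L$ and $R$ now gives a generalised split graph: in the complement, $L$ is a clique and $R$ induces a disjoint union of cliques.

As $I$ shrinks from $R$ to $\emptyset$ one vertex at a time, the number of edges in $R$ grows from $0$ to at least $N/4-n$, in steps of at most $n$. Since $0\le m-qN/2\le N/4$, we can choose $I$ so that the number $r$ of edges still to be placed satisfies
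$$qN/2\le r\le qN/2+n.$$
There are $M=\lfloor n^2/4\rfloor$ pairs between $L$ and $R$, and $r/M=q+O(1/n)$. Changing the argument of $H$ by $O(1/n)$ changes its value by $O(n^{-1}\log n)$. Therefore
$$\log|\mathcal S(n,m)|\ge\log\binom Mr\ge M\,H(r/M)-\log(M+1)\ge h(c)N-O(n\log n). \tag{8}$$
Together, (1), (7) and (8) prove Theorem 1. ∎

*Proof of (1), for completeness.* The second inclusion holds because $C_5$ is not perfect. For the first, let $G$ have a partition into cliques $V_1,\dots,V_k$ as in the definition, with $V_2,\dots,V_k$ nonempty. Induced subgraphs inherit such a partition. So it suffices to show that the chromatic number equals the clique number in both $G$ and $\overline G$.

Each $G[V_1\cup V_i]$ is the complement of a bipartite graph, so its chromatic and clique numbers agree by Kőnig's matching theorem (see [9]). After permuting colours, optimal colourings of these graphs agree on the clique $V_1$. They then combine to give the required colouring of $G$.

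In $\overline G$, the sets $V_i$ are independent, and $V_2,\dots,V_k$ are completely joined to each other. If some vertex of $V_1$ has a neighbour in each of $V_2,\dots,V_k$, then both numbers equal $k$. Otherwise each vertex of $V_1$ can be added to one of these colour classes, and both numbers equal $k-1$. ∎

## 5. Homogeneous sets

This section proves Theorem 2 and is not needed for Theorem 1. We may assume $\eta<\frac12$. The numbers $q$ and $b$ are now bounded away from zero, and implied constants may depend on $\eta$ and on the limiting density.

Let $\mathcal F$ be the set of $G\in\mathcal C(n,m)$ with $|\hom(G)-n/2|>\eta n$. By (1) and (8), it suffices to prove that $\log|\mathcal F|\le h(c)N-\Omega(n^2)$. Suppose instead that
$$\log|\mathcal F|\ge h(c)N-o(n^2) \tag{9}$$
along a subsequence. Apply Section 3 to $\mathcal F$. Then (7) gives $\mathbb Es=o(n^2)$.

Choose a largest homogeneous set $U$ of $G$ by any fixed rule. Let $Z$ record $Y$ (which determines $A$ and $B$), the graphs $G[A]$ and $G[B]$, the set $U$, and whether $U$ is a clique. Only $s$ pairs inside $A$ or $B$ are undecided, so
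$$\mathbb H(Z)\le\mathbb H(Y)+\mathbb Es+H(\varepsilon)N+n+1=o(n^2). \tag{10}$$

Fix a value $z$ of $Z$, and let $\mathcal F_z$ be the set of graphs in $\mathcal F$ with this value. Form a random graph $G'$ by keeping the recorded graphs on $A$ and $B$ and joining each pair between $A$ and $B$ independently with probability $q$. A member of $\mathcal F_z$ with $r\le m$ edges between $A$ and $B$ arises with probability $2^{-ar-b|A||B|}$. Hence
$$\log|\mathcal F_z|\le am+b|A||B|+\log\mathbb P(G'\in\mathcal F_z).$$
By (6), $am+bn^2/4=h(c)N+O(n)$. In each of the following cases we save a further $\Omega(n^2)$, uniformly in $z$.

**Case 1: $A$ or $B$ has fewer than $(1-\eta)n/2$ vertices.** Then $|A||B|\le(1-\eta^2)n^2/4$.

In the remaining cases, $|A|$ and $|B|$ both lie between $(1-\eta)n/2$ and $(1+\eta)n/2$.

**Case 2: $|U|>(\frac12+\eta)n$.** Then $U$ has at least $\eta n/2$ vertices in each of $A$ and $B$, and $z$ prescribes all pairs inside $U$. Since $q\le\frac12$,
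$$\mathbb P(G'\in\mathcal F_z)\le(1-q)^{\eta^2n^2/4}.$$

**Case 3: $|U|<(\frac12-\eta)n$.** Call a triple of vertices *mixed* if it spans both an edge and a non-edge. A set with no mixed triple is homogeneous, so it has at most $|U|$ vertices. Choosing greedily, we therefore find at least $\eta n/6$ disjoint mixed triples in each of $A$ and $B$.

Let $T\subseteq A$ and $T'\subseteq B$ be two of these triples. The graph on $T$ has one or two edges, so it is an induced subgraph of $C_5$. The other two vertices of that $C_5$ form an edge or a non-edge, and $T'$ contains both. Thus some setting of six pairs between $T$ and $T'$ creates an induced $C_5$. In $G'$ this setting occurs with probability at least $q^6$, independently for different $(T,T')$. So
$$\mathbb P(G'\in\mathcal F_z)\le(1-q^6)^{\eta^2n^2/36}.$$

In every case $\log|\mathcal F_z|\le h(c)N-\Omega(n^2)$. With (10), this gives
$$\log|\mathcal F|=\mathbb H(Z)+\mathbb H(G\mid Z)\le h(c)N-\Omega(n^2),$$
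contradicting (9). ∎

## References

1. J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, *J. Amer. Math. Soc.* 28 (2015), 669–709.
2. B. Bollobás and A. Thomason, The structure of hereditary properties and colourings of random graphs, *Combinatorica* 20 (2000), 173–202.
3. J. Böttcher, A. Taraz and A. Würfl, Perfect graphs of fixed density: counting and homogeneous sets, *Combin. Probab. Comput.* 21 (2012), 661–682; arXiv:1102.5229.
4. T. Cover and J. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006, Chapter 2.
5. P. Erdős, R. Faudree, J. Pach and J. Spencer, How to make a graph bipartite, *J. Combin. Theory Ser. B* 45 (1988), 86–98.
6. V. Falgas-Ravry, K. O'Connell and A. Uzzell, Multicolour containers, extremal entropy and counting, arXiv:1801.05195.
7. Z. Füredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemerédi's regularity, *J. Combin. Theory Ser. B* 115 (2015), 66–71.
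8. D. Galvin, Three tutorial lectures on entropy and counting, lecture notes, 2014.
9. M. C. Golumbic, *Algorithmic Graph Theory and Perfect Graphs*, Academic Press, 1980.
10. H. Hatami, S. Janson and B. Szegedy, Graph properties, graph limits, and entropy, *J. Graph Theory* 87 (2018), 208–229.
11. G. Kozma, T. Meyerovitch, R. Peled and W. Samotij, What does a typical metric space look like?, arXiv:2104.01689.
12. G. Kozma and W. Samotij, Lower tails via relative entropy, arXiv:2104.04850.
13. E. Marchant and A. Thomason, The structure of hereditary properties and 2-coloured multigraphs, *Combinatorica* 31 (2011), 85–93.
14. C. McDiarmid and N. Yolov, Random perfect graphs, arXiv:1604.00890.
15. R. Nenadov and H. T. Pham, Short proof of the hypergraph container theorem, arXiv:2408.08514.
16. H. J. Prömel and A. Steger, Almost all Berge graphs are perfect, *Combin. Probab. Comput.* 1 (1992), 53–79.
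17. W. Perkins and S. van der Poel, The typical structure of dense claw-free graphs, arXiv:2501.17816.
18. S. van der Poel, Excluding an induced star in dense random graphs, arXiv:2606.22661.
19. D. Saxton and A. Thomason, Hypergraph containers, *Invent. Math.* 201 (2015), 925–992.
20. D. Saxton and A. Thomason, Simple containers for simple hypergraphs, arXiv:1402.5400.
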